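\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wb}{W_{\mathrm b}}
\newcommand{\Wc}{W_{\mathrm c}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title{Absence of thermal demixing in symmetric Bose mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the symmetric two-component Bose--Hubbard model with $|U_{12}|<U$ has no spontaneous polarization, in any dimension and at any density and positive temperature. In particular, its free energy at fixed density has a strict minimum at equal concentrations. The same holds for a class of continuum mixtures that realizes every pair of scattering lengths $0<\mathfrak a_{12}<\mathfrak a$, and for spin-1 bosons with antiferromagnetic interactions. For these models the result rules out the thermally induced magnetic transition predicted by Hartree--Fock and Popov theory. No small parameter is used.
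\end{abstract}

\section{Introduction and main result}

Our system consists of bosons with $q\geq2$ internal states on the torus $\Lambda=\X/L\Z^d$, where $L\in\mathbb N$, $d\geq1$, and $\X$ is either $\R^d$ or $\Z^d$. The internal states are labelled by a set $\Sigma$ with two distinguished elements $+$ and $-$. We put $\bar s=-s$ for $s=\pm$ and $\bar s=s$ otherwise, and define on $\mathbb C^q\otimes\mathbb C^q$ the operators
\[
Q=\sum_{s,s'\in\Sigma}|s,\bar s\rangle\langle s',\bar s'|,\qquad
T=\sum_{s,s'\in\Sigma}|s',s\rangle\langle s,s'| .
\]
The $N$-particle Hamiltonian acts on $L^2_{\mathrm{sym}}((\Lambda\times\Sigma)^N)$ as
\begin{equation}\label{eq:H}
H=-\sum_{i=1}^N\Delta_i+\sum_{i<j}\mathcal V_{ij}(x_i-x_j),\qquad
\mathcal V(x)=V(x)-\Wb(x)\,Q-\Wc(x)\,T .
\end{equation}
Here $\Delta$ is the continuum or the nearest-neighbour Laplacian. The functions $V,\Wb,\Wc:\X\to[0,\infty)$ are even, continuous, and supported in a ball of radius $R_0$.

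We divide $\Lambda$ into unit cells, labelled by $x\in\Z^d/L\Z^d$, and denote by $n_x$ the number of particles in the cell $x$. On the lattice a cell is a site. The interaction is assumed to be superstable: there are $c_0,C_0>0$ such that, for all large $L$, all $N$ and all positions,
\begin{equation}\label{eq:stab}
\sum_{i<j}\mathcal V_{ij}(x_i-x_j)\geq c_0\sum_x n_x^2-C_0N
\qquad\text{on }(\mathbb C^q)^{\otimes N}.
\end{equation}

The magnetization is $M=\sum_i\sigma_i$ with $\sigma=|+\rangle\langle+|-|-\rangle\langle-|$. It commutes with $H$. For $0<\beta<\infty$ and $\mu,h\in\R$ let
\[
Z_{L,h}=\Tr\exp\big(-\beta(H-\mu N-hM)\big),
\]
with the trace taken over the Fock space, and let $\langle\cdot\rangle_{L,h}$ be the corresponding Gibbs state. The pressure and the specific free energy at density $\varrho$ and magnetization density $m$ are
\begin{equation}\label{eq:pf}
p(\mu,h)=\limsup_{L\to\infty}\frac{\ln Z_{L,h}}{\beta L^d},\qquad
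f(\varrho,m)=\sup_{\mu,h}\{\mu\varrho+hm-p(\mu,h)\}.
\end{equation}
The existence of the limit and the equivalence of ensembles (see \cite{Ruelle}) will not be needed.

For $q=2$ the model describes a mixture of two species with equal masses and equal intraspecies interactions, and $m=\varrho_+-\varrho_-$. A balanced mixture can separate into domains of magnetization $m$ and $-m$ exactly when $f(\varrho,m)=f(\varrho,0)$. At zero temperature, mean-field theory says that this does not happen if the interspecies repulsion is weaker than the intraspecies one; see e.g.\ \cite{HS}.

Whether this criterion survives at positive temperature has been disputed. Van Schaeybroeck \cite{VS}, using Hartree--Fock theory, and Ota, Giorgini and Stringari \cite{OGS,OG}, using Popov theory, predicted that a miscible mixture close to the threshold demixes when it is heated. For sodium, the transition is placed in \cite{OGS} at about $0.7$ times the condensation temperature. Path-integral Monte Carlo simulations by Spada et al.\ \cite{Spada} found no such transition for the parameters studied, but left open what happens very close to the condensation point.

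The following theorem decides the question for the Hamiltonians \eqref{eq:H}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:stab} and $\Wb\not\equiv0$, and let $0<\beta<\infty$.
\begin{enumerate}[label=\alph*)]
\item For every $\mu\in\R$,
\[
\lim_{h\to0}\ \limsup_{L\to\infty}\ L^{-d}\,|\langle M\rangle_{L,h}|=0 .
\]
\item For every $\mu\in\R$ and $\delta>0$ there is $c>0$ such that $\langle\one(|M|\geq\delta L^d)\rangle_{L,0}\leq e^{-cL^d}$ for all large $L$.
\item We have $f(\varrho,m)>f(\varrho,0)$ for all $\varrho>0$ and $m\neq0$.
\end{enumerate}
\end{theorem}

In the next statement all continuum potentials are even, continuous and compactly supported.

\begin{corollary}\label{cor:models}
The conclusions of Theorem~\ref{thm:main} hold in every dimension for the following systems.
\begin{enumerate}[label=\alph*)]
\item The two-component Bose--Hubbard model with nearest-neighbour hopping and interaction
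\[
\frac U2\sum_x\sum_{s=\pm}n_{xs}(n_{xs}-1)+U_{12}\sum_xn_{x+}n_{x-},\qquad |U_{12}|<U .
\]
\item The spin-1 Bose--Hubbard model with on-site pair interaction $U_0+U_2\,\mathbf F_i\cdot\mathbf F_j$, where $U_0,U_2>0$ and $\mathbf F$ denotes the spin-1 matrices.
\item The continuum mixture in which like particles interact via $v$, and unlike particles via $v_{\mathrm e}$ in even and $v_{\mathrm o}$ in odd partial waves, provided
\[
0\leq v_{\mathrm e}\leq v\leq v_{\mathrm o},\qquad v_{\mathrm e}(0)>0,\qquad v_{\mathrm e}\not\equiv v .
\]
\item The continuum spin-1 gas with potentials $v_F$ in the channels of total spin $F=0,1,2$, provided $0\leq v_0\leq v_2\leq v_1$, $v_0(0)>0$ and $v_0\not\equiv v_2$.
\end{enumerate}
\end{corollary}

\noindent{\it Remarks.}
\begin{enumerate}[label=\roman*)]
\item For radial potentials in three dimensions, the intraspecies and interspecies scattering lengths $\mathfrak a$ and $\mathfrak a_{12}$ in Corollary~\ref{cor:models}~c) are those of $v$ and $v_{\mathrm e}$. Every pair $0<\mathfrak a_{12}<\mathfrak a$ occurs: take $v_{\mathrm e}=\lambda v$ with $0<\lambda<1$. The predictions of \cite{VS,OGS,OG} depend on the interaction only through these two lengths. They therefore fail for the models in c), however dilute the gas and however close $\mathfrak a_{12}$ is to $\mathfrak a$. The critical region is included.

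\item The rigorous results we know of on the polarization of these systems concern ground states in finite volume or spin-independent forces. Eisenberg and Lieb \cite{EL} and Yang and Li \cite{YL} showed that spin-independent forces, which correspond to $U_{12}=U$ in a), lead to a fully polarized ground state. Katsura and Tasaki \cite{KT} determined the total spin of the finite-volume ground states of b). A uniqueness theorem for the ground state of a two-component model is given in \cite{WZ}. Statements of this kind do not exclude a spontaneous magnetization in the thermodynamic limit.

\item The theorem does not exclude Bose--Einstein condensation, transverse or nematic order, or the coexistence of unpolarized phases with different total densities.

\item The proof gives no rate in Theorem~\ref{thm:main}~a), and it does not treat hard cores or $\beta=\infty$. In the continuum we need $v_{\mathrm o}\geq v$, although odd partial waves do not affect the scattering lengths. Continuum mixtures with $v_{\mathrm o}=v_{\mathrm e}<v$, and in particular the hard spheres simulated in \cite{Spada}, are thus not covered. On the lattice this restriction does not arise.
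\end{enumerate}

We now describe the proof. It combines the Feynman--Kac representation of the Bose gas \cite{Ginibre} with the loop representation of T\'oth \cite{Toth}, Aizenman and Nachtergaele \cite{AN} and Ueltschi \cite{Ueltschi}, in which $T$ produces crosses and $Q$ produces bars. Particles in the state $+$ run forward in imaginary time and particles in the state $-$ run backward, so $M$ is the total winding of the loops in the time direction. For quantum spin systems, Ueltschi observed that this picture suggests a fast decay of the corresponding correlations when crosses and bars are both present.

A spontaneous magnetization would produce infinite loops that drift upwards in time. We call them strands. If two strands are close to each other, we can join them by a bar at a bounded cost. This creates a valley with two very high sides, and the loops are not long enough to contain many such valleys. The idea of obtaining a contradiction by joining infinite paths with incompatible slopes is taken from the work of Chandgotia, Sheffield and Wolfram \cite{CSW} on three-dimensional dimers.

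At positive temperature there is an additional difficulty. Since time is periodic, a single strand could fill space with positive density and carry all of the magnetization. We exclude this with an operator inequality. Reversing a long arc of such a strand would change the magnetization of a large box by a macroscopic amount. But these reversals are generated by an operator that commutes with the magnetization of the box, so they cannot lead to atypical values of it.

Section~\ref{sec:setting} sets up the loop representation and reduces Theorem~\ref{thm:main} to two propositions. Section~\ref{sec:strands} shows that a spontaneous magnetization requires at least two strands, and Section~\ref{sec:joining} shows that two strands cannot coexist. The a priori bounds are proved in Appendix~\ref{app:bounds}.

\section{Setting}\label{sec:setting}

From now on $\beta$ and $\mu$ are fixed, $|h|\leq1$, and $L$ is large. Constants $C,c>0$ never depend on $L$, on $h$, or on the integer $R$ introduced below.

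\subsection{The loop representation}

A \emph{configuration} $\omega$ consists of
\begin{itemize}
\item a number $N\geq0$ and a permutation $\theta$ of $\{1,\dots,N\}$;
\item paths $X_1,\dots,X_N:[0,\beta]\to\Lambda$ with $X_i(\beta)=X_{\theta(i)}(0)$;
\item finitely many \emph{links}. A link has a time $t\in(0,\beta)$, a pair of indices $\{i,j\}$, and a type, which is \emph{bar} or \emph{cross}.
\end{itemize}
Let $\mathcal W_{x,y}$ be the bridge measure with generator $\Delta$ and total mass $e^{\beta\Delta}(x,y)$. On the lattice it equals $e^{-2d\beta}$ times Lebesgue measure on the ordered jump times, for each sequence of steps from $x$ to $y$. The reference measure $\nu$ is the product of
\[
\sum_{N\ge0}\frac1{N!}\sum_\theta\int_{\Lambda^N}\dd x\prod_i\mathcal W_{x_i,x_{\theta(i)}}(\dd X_i)
\]
with Lebesgue measure on the ordered link times and counting measure on their pairs and types. We define
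\begin{equation}\label{eq:weight}
w(\omega)=e^{\beta\mu N}\exp\Big(-\int_0^\beta\sum_{i<j}V(X_i(t)-X_j(t))\,\dd t\Big)
\prod_{\text{links}}W_{\text{type}}(X_i(t)-X_j(t)),
\end{equation}
where $W_{\text{type}}$ is $\Wb$ for a bar and $\Wc$ for a cross.

The links cut the \emph{lines} $\{i\}\times[0,\beta]$ into \emph{pieces}, which we join into \emph{loops} as follows. At a bar, the two pieces below it are joined, and so are the two pieces above it. At a cross, the lower piece on each line is joined to the upper piece on the other line. Finally, the top of line $i$ is joined to the bottom of line $\theta(i)$. This last junction is called the \emph{point} $i$, and its position is $X_i(\beta)$.

When we follow a loop, the vertical direction changes exactly at the bars. The \emph{height} is the continuous function along the loop that increases with unit speed when we move up and decreases with unit speed when we move down. It is not reduced modulo $\beta$. The total length of all loops is $\beta N$.

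A \emph{colouring} assigns an element of $\Sigma$ to each piece, in such a way that the colour is unchanged at points and crosses and changes from $s$ to $\bar s$ when a loop turns at a bar. Each loop has $q$ colourings. Let $M(t)$ be the number of lines with colour $+$ at time $t$ minus the number with colour $-$. We write the projection onto symmetric functions as an average over $\theta$, apply the Feynman--Kac formula, and expand the time-ordered exponential in $\Wb Q+\Wc T$. This gives
\begin{equation}\label{eq:Z}
Z_{L,h}=\int\nu(\dd\omega)\,w(\omega)\sum_{\text{colourings}}\exp\Big(h\int_0^\beta M(t)\,\dd t\Big).
\end{equation}
All terms are nonnegative. We write $P_h$ and $E_h$ for the resulting probability and expectation. They are invariant under translations by $\Z^d$. If a matrix acting on the internal states is inserted into the trace at time $\beta$, its matrix elements replace the condition that the colours below and above each point agree.

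Loops with colours $\pm$ are called \emph{charged}. We orient them upwards on pieces of colour $+$ and downwards on pieces of colour $-$. A point $i$ on a charged loop has a spin $\sigma(i)=\pm1$, given by the colour of the piece below it. We denote by $\pi(i)$ the next point along the oriented loop. Thus $\pi$ is a permutation of the charged points, and $M=\sum_i\sigma(i)$.

An oriented arc contributes its gain in height to $\int M(t)\,\dd t$. A whole loop $\gamma$ contributes $\beta\wind(\gamma)$, where $\wind(\gamma)$ is the sum of the spins of its points. The law of the uncoloured configuration is therefore
\begin{equation}\label{eq:marginal}
P_h(\dd\omega)=Z_{L,h}^{-1}\,w(\omega)\prod_{\gamma}\big(q-2+2\cosh(\beta h\wind(\gamma))\big)\,\nu(\dd\omega),
\end{equation}
where the choice of orientation is irrelevant.

The following bounds are consequences of \eqref{eq:stab}. Their proof is given in Appendix~\ref{app:bounds}.

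\begin{lemma}\label{lem:apriori}
Uniformly in $|h|\leq1$ and in large $L$, the following holds.
\begin{enumerate}[label=\roman*)]
\item $Z_{L,h}\leq e^{CL^d}$, $E_he^N\leq e^{CL^d}$, and $E_h\,n_x(t)^2\leq C$ for all $x$ and $t$.
\item The expected number of links with times in an interval $I$ is at most $C|I|L^d$.
\item For each $\epsilon>0$,
\[
L^{-d}E_h\,\#\Big\{i:\sup_{\beta-\tau\leq t\leq\beta}|X_i(t)-X_i(\beta)|>\epsilon\Big\}\to0\qquad\text{as }\tau\to0 .
\]
\item $E_h\sum_{i\text{ charged}}\operatorname{dist}\big(X_i(\beta),X_{\pi(i)}(\beta)\big)\leq CL^d$.
\end{enumerate}
\end{lemma}

\subsection{Reduction to escaping pairs}

The definitions in this subsection do not involve the colouring. Start at a point $i$ and follow its loop upwards. Let $i_0=i,i_1,i_2,\dots$ be the points that are met. Put $\varepsilon_k=1$ if $i_k$ is passed upwards and $\varepsilon_k=-1$ otherwise, and let $S_k=\varepsilon_0+\dots+\varepsilon_k$. Between $i_k$ and $i_{k+1}$ the height, measured from $i$, lies between $(S_k-1)\beta$ and $S_k\beta$.

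For $R\in\mathbb N$ we say that $i$ \emph{escapes to level $R$} if there is a $K$ with
\[
S_0,\dots,S_K\geq1,\qquad S_K=R+1 .
\]
In this case the loop rises by $R\beta$ without returning to the height of $i$. For the smallest such $K$ we call $(i_0,\dots,i_K)$ the \emph{ray} of $i$. We say that $(i,j)$ is an \emph{$R$-pair} if $i$ and $j$ escape to level $R$ and all entries of their two rays are distinct. Let $\mathcal E_x(r,R)$ be the event that there is an $R$-pair $(i,j)$ with $i$ in the cell $x$ and $j$ at distance at most $r$ from $i$.

Our first proposition says that a spontaneous magnetization produces such pairs with a probability that does not depend on $R$.

\begin{prop}[Two strands]\label{prop:two}
Suppose that $L^{-d}\langle M\rangle_{L,h}\to m>0$ along a sequence with $L\to\infty$ and $h\to0$. Then there are $r,\delta>0$ and a subsequence along which
\[
\liminf P_h(\mathcal E_0(r,R))\geq\delta\qquad\text{for every }R\in\mathbb N .
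\]
\end{prop}

The second proposition is the only place where we use the presence of bars.

\begin{prop}[Escaping pairs are rare]\label{prop:rare}
Suppose that $\Wb\not\equiv0$. For all $r,\delta>0$ there is $C>0$ such that, for all large $L$, all $|h|\leq1$ and all $R\in\mathbb N$,
\[
P_h(\mathcal E_0(r,R))\leq\delta+C\big(R^{-1}+R|h|\big).
\]
\end{prop}

The main results follow quickly from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a) fails. By Lemma~\ref{lem:apriori}~i) and the symmetry between $+$ and $-$, there is a sequence as in Proposition~\ref{prop:two}. Let $r$ and $\delta$ be given by that proposition. Proposition~\ref{prop:rare}, applied with $\delta/2$, yields $\delta\leq\delta/2+C/R$ for every $R$. This is impossible, and a) is proved.

The function $h\mapsto\ln Z_{L,h}$ is even and convex, so
\begin{equation}\label{eq:convex}
0\leq\ln Z_{L,h}-\ln Z_{L,0}\leq\beta h\langle M\rangle_{L,h}.
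\end{equation}
For $h>0$, Markov's inequality gives
\[
\langle\one(|M|\geq\delta L^d)\rangle_{L,0}\leq2\exp\big(\beta h(\langle M\rangle_{L,h}-\delta L^d)\big).
\]
Part b) follows from a) by fixing a small $h$.

By a) and \eqref{eq:convex}, we have $0\leq p(\mu,h)-p(\mu,0)=o(|h|)$ for every $\mu$. The function $p(\cdot,0)$ is finite, convex and nonnegative. It grows at least quadratically as $\mu\to+\infty$, because $N$ particles in the state $+$ with a constant wave function have energy at most $CN^2/L^d$. For $\varrho>0$ there is therefore a $\mu$ with $f(\varrho,0)=\mu\varrho-p(\mu,0)$. For this $\mu$,
\[
f(\varrho,m)\geq f(\varrho,0)+hm-o(|h|).
\]
A small $h$ with the sign of $m$ gives c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
In a) we take $q=2$, $V=U\delta_0$, $\Wb=\frac12(U-U_{12})\delta_0$ and $\Wc=0$. In b), after multiplying the basis vector $|0\rangle$ by $\mathrm i$, we have $\mathbf F_i\cdot\mathbf F_j=T_{ij}-Q_{ij}$. Since $T_{ij}$ acts as the identity on two bosons at the same site, we can take $q=3$, $V=(U_0+U_2)\delta_0$, $\Wb=U_2\delta_0$ and $\Wc=0$.

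To check \eqref{eq:stab}, consider $\sum_{i<j}Q_{ij}$ on $(\mathbb C^q)^{\otimes n}$. This matrix has nonnegative entries and commutes with permutations. By the Perron--Frobenius theorem, its largest eigenvalue is attained on a symmetric tensor. On symmetric tensors it equals $2n_+n_-\leq n^2/2$ for $q=2$, and $\frac12\big(n(n+1)-(\sum_i\mathbf F_i)^2\big)\leq\frac12n(n+1)$ for $q=3$. Hence \eqref{eq:stab} follows from $U_{12}>-U$ and from $U_0>0$, respectively.

In the continuum, $\mathcal V$ has the eigenvalue $V-q\Wb-\Wc$ on the range of $Q$, the eigenvalue $V-\Wc$ on the orthogonal complement of this range in the symmetric tensors, and the eigenvalue $V+\Wc$ on antisymmetric tensors. We choose these three functions to be $v_{\mathrm e},v,v_{\mathrm o}$ in c) and $v_0,v_2,v_1$ in d). The assumptions give $V,\Wb,\Wc\geq0$ and $\Wb\not\equiv0$. The lowest eigenvalue is nonnegative, and it is positive near the origin. Dividing the cells into small cubes and using the Cauchy--Schwarz inequality gives \eqref{eq:stab}.
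\end{proof}

\section{The strands of a magnetized state}\label{sec:strands}

In this section we prove Proposition~\ref{prop:two}. We fix a sequence as in its statement.

\subsection{The limiting permutation}

Number the charged points in each cell in the order of their indices. For each cell we record $n_x=n_x(\beta)$ and the number of charged points. For each of these points $u$ we record $\sigma(u)$, and the relative cell and the number of $\pi(u)$ and of $\pi^{-1}(u)$.

All these variables take countably many values. They are tight by Lemma~\ref{lem:apriori}~i), iv) and translation invariance. Along a subsequence they converge jointly in distribution. The limit consists of numbers $n_x$, $x\in\Z^d$, a set of charged points with at most $n_x$ of them in the cell $x$, spins $\sigma(u)=\pm1$, and a bijection $\pi$ of this set. Its law $\PP$ is translation invariant, and $\EE n_0^2\leq C$.

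Call a quantity \emph{local} if it is determined by the data in finitely many cells and by a bounded number of iterates of $\pi$, started from those cells. By tightness, the expectations of bounded local quantities converge. By Lemma~\ref{lem:apriori}~i), so do those of local quantities bounded by $n_0$.

For a translation covariant function $g$ of the limiting configuration and a charged point, set
\[
\EE^0[g]=\EE\sum_{u\text{ in cell }0}g(u).
\]
This is the integral with respect to a finite measure, and $\EE^0[\sigma]=m$. Summing over the cell that contains $\pi(u)$, and using translation invariance and the bijectivity of $\pi$, we obtain $\EE^0[g\circ\pi]=\EE^0[g]$. By Birkhoff's theorem, the averages
\[
\sigma_K(u)=\frac1K\sum_{k=0}^{K-1}\sigma(\pi^ku)
\]
converge almost everywhere and in $L^1$ to a limit $\alpha(u)$, the \emph{drift}. It is constant on the cycles of $\pi$, and $\EE^0[\alpha\one_A]=\EE^0[\sigma\one_A]$ for every $\pi$-invariant set $A$.

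Finite cycles do not contribute to $m$. Indeed, in finite volume the two orientations of a charged loop with at most $K$ points have weights $e^{\pm\beta h\wind(\gamma)}$ with $|\wind(\gamma)|\leq K$. The expected total spin of the points in cell $0$ that lie on such loops is therefore at most $C\tanh(\beta|h|K)$ in absolute value, and this tends to zero. We call an infinite cycle with positive drift a \emph{strand}. We have shown that
\begin{equation}\label{eq:strandmass}
\EE^0\big[\one(u\text{ lies on a strand})\big]\geq m>0 .
\end{equation}

Below, $B=\{-\ell,\dots,\ell\}^d$ is a box of cells and $|B|$ is the number of its cells. We write $N_B=\sum_{x\in B}n_x$, and $M_B$ for the total spin of the points in $B$. By the ergodic theorem for $\Z^d$-actions (see \cite{Krengel}), averages over $B$ of stationary integrable fields converge almost surely and in $L^1$ as $\ell\to\infty$. In particular, $M_B/|B|$ converges in $L^1$ to a random variable $M_\infty$.

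The next lemma says that the drift determines the magnetization which a part of a cycle carries inside $B$. A \emph{segment} is a finite set of consecutive points of an infinite cycle.

\begin{lemma}\label{lem:segments}
As $\ell\to\infty$,
\[
\frac1{|B|}\,\EE\sup_{A}\Big|\sum_{u\in A,\ u\text{ in }B}\big(\sigma(u)-\alpha(u)\big)\Big|\to0,
\]
where the supremum is over all segments $A$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of charged points in $B$. For fixed $k$ we have $\EE|\pi^k\mathcal B\,\triangle\,\mathcal B|=o(|B|)$. To see this, note that a point which leaves $B$ under $\pi^{\pm k}$ either lies within distance $a$ of the boundary or is moved by more than $a$. The density of points of the second kind tends to zero as $a\to\infty$.

Since $|\pi^kA\,\triangle\,A|\leq2k$ for a segment $A$,
\[
\Big|\sum_{u\in A\cap\mathcal B}\big(\sigma(\pi^ku)-\sigma(u)\big)\Big|\leq2k+|\pi^k\mathcal B\,\triangle\,\mathcal B| .
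\]
For fixed $K$ we may thus replace $\sigma$ by $\sigma_K$ in the statement. The resulting supremum is bounded by $\sum_{u\in\mathcal B}|\sigma_K(u)-\alpha(u)|$, whose expectation is $|B|\,\EE^0|\sigma_K-\alpha|$. It remains to let $K\to\infty$.
\end{proof}

\subsection{Reversal of an arc}

For points $u$ and $u'=\pi^ku$, $k\geq1$, put
\[
M_B(u,u')=\sum_{0<l<k}\sigma(\pi^lu)\,\one(\pi^lu\text{ in }B).
\]
For $\eta>0$ let $\mathcal P_B$ be the number of pairs $u,u'$ of points in $B$ such that $u'$ comes after $u$ on an infinite cycle and $M_B(u,u')\geq2\eta|B|$.

\begin{lemma}\label{lem:reversal}
For every $\eta>0$, we have $\mathcal P_B/|B|^2\to0$ in probability as $\ell\to\infty$.
\end{lemma}

\begin{proof}
We first work in finite volume. Fix $\kappa>0$, $K\in\mathbb N$ and boxes $B\subset B'$ with $\eta|B|\geq4$ and $\eta|B'|\geq2(K+1)$. Define
\[
D=\frac{M_B}{|B|}-\frac{M_{B'}}{|B'|},\qquad
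G=\one\big(D\leq-\eta,\ N_B\leq\kappa|B|\big),\qquad
O=\sum_{i\neq j}\one_B(x_i)\one_B(x_j)\,\sigma_i^+\sigma_j^-,
\]
where $\sigma^\pm=|\pm\rangle\langle\mp|$. We regard $M_B$, $M_{B'}$ and $N_B$ also as operators. The operator $O$ is self-adjoint, commutes with all three, and satisfies $O\leq N_B^2$. Hence
\begin{equation}\label{eq:upper}
\langle GO\rangle_{L,h}\leq\kappa^2|B|^2\,P_h(D\leq-\eta).
\end{equation}

The quantity $Z_{L,h}\langle GO\rangle_{L,h}$ is given by \eqref{eq:Z} with two changes. First, we sum over two marked points $i\neq j$ in $B$. The colours below and above $i$ are $-$ and $+$, and those below and above $j$ are $+$ and $-$. In other words, both pieces at $i$ are oriented away from $i$, and both pieces at $j$ are oriented towards $j$. Second, there is a factor $G$, evaluated on the colours below the points.

Let $\mathcal P_B^K$ be the number of pairs $j$, $i=\pi^kj$ of charged points in $B$ such that $1\leq k\leq K$, the points $j,\pi j,\dots,\pi^kj$ are distinct, and $M_B(j,i)\geq2\eta|B|$. Given an ordinary coloured configuration and such a pair, exchange the colours $+$ and $-$ on the arc that leads from $j$ to $i$. Both arcs of the loop now lead from $i$ to $j$, so the result is a colouring with the marked points $i$ and $j$. This map has the following properties.
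\begin{itemize}
\item It is at most two-to-one, since only one of the two arcs between the marked points can have been reversed.
\item It does not change $w(\omega)$ or $N_B$. The height changes by at most $K\beta$ along the arc, so the field term in \eqref{eq:Z} is multiplied by at least $e^{-2\beta|h|K}$.
\item It changes $M_B$ by $-2M_B(j,i)$, up to an error of at most $4$ from the endpoints. It changes $M_{B'}$ by at most $2(K+1)$. If $|D|<\eta$ before the reversal, then afterwards $D\leq\eta-4\eta+\eta+\eta=-\eta$.
\end{itemize}
All terms in the expansion are nonnegative, and therefore
\[
\langle GO\rangle_{L,h}\geq\tfrac12e^{-2\beta|h|K}\,
E_h\big[\mathcal P_B^K\,\one(|D|<\eta,\ N_B\leq\kappa|B|)\big].
\]

We combine this with \eqref{eq:upper} and pass to the limit along the subsequence. On the event $|D|\geq\eta$ we use $\mathcal P_B^K\leq N_B^2$. This gives
\[
\EE\big[\mathcal P_B^K\,\one(N_B\leq\kappa|B|)\big]\leq3\kappa^2|B|^2\,\PP(|D|\geq\eta)\leq3\kappa^2|B|^2\eta^{-1}\,\EE|D| .
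\]
Now let $B'\uparrow\Z^d$, and then $K\to\infty$. We obtain
\[
\EE\Big[\frac{\mathcal P_B}{|B|^2}\,\one(N_B\leq\kappa|B|)\Big]
\leq\frac{3\kappa^2}{\eta}\,\EE\Big|\frac{M_B}{|B|}-M_\infty\Big| .
\]
The right-hand side tends to zero as $\ell\to\infty$. Since $\PP(N_B>\kappa|B|)\leq C/\kappa$ and $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}

We first show that there are at least two strands with positive probability. Suppose instead that there is almost surely at most one. By \eqref{eq:strandmass} and the ergodic theorem, there are $a>0$ and an event of positive probability on which the strand exists, has spatial density larger than $a$, and has drift larger than $a$.

On this event, order the points of the strand that lie in $B$ according to $\pi$. For large $\ell$ there are more than $a|B|$ of them. Choose $u$ among the first $\lfloor a|B|/3\rfloor$ and $u'$ among the last $\lfloor a|B|/3\rfloor$. At least $a|B|/3$ points of $B$ lie between $u$ and $u'$ on the strand. By Lemma~\ref{lem:segments}, outside an event whose probability tends to zero, all these pairs satisfy
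\[
M_B(u,u')\geq a^2|B|/4 .
\]
For $\eta=a^2/8$ we then have $\mathcal P_B\geq\lfloor a|B|/3\rfloor^2$ with a probability that stays positive as $\ell\to\infty$. This contradicts Lemma~\ref{lem:reversal}.

Along a strand the partial sums of the spins tend to $+\infty$. The point that follows their last minimum therefore satisfies
\begin{equation}\label{eq:record}
\sum_{l=0}^k\sigma(\pi^lu)\geq1\qquad\text{for all }k\geq0 .
\end{equation}
By countability and translation invariance there are $z\in\Z^d$ and $\delta>0$ such that, with probability larger than $\delta$, the cells $0$ and $z$ contain two points with the property \eqref{eq:record} that lie on different strands.

Given $R$, choose $K$ so large that, still with probability larger than $\delta$, both partial sums reach $R+1$ within $K$ steps. All points visited in these steps are distinct. We have thus found a local event of probability larger than $\delta$: the cells $0$ and $z$ contain two points whose partial sums stay positive and reach $R+1$ within $K$ steps, and all points visited are distinct. In finite volume, following a loop upwards from a point of spin $+1$ means following its orientation, so that $i_k=\pi^ki$ and $\varepsilon_k=\sigma(\pi^ki)$. The local event therefore implies $\mathcal E_0(r,R)$ with $r=|z|+\sqrt d$. \qed

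\section{Joining two strands}\label{sec:joining}

In this section we prove Proposition~\ref{prop:rare}. Only uncoloured configurations appear here.

\subsection{Two counting bounds}

Call a bar \emph{deep} if the loop that joins the two pieces above it, followed from the bar in either direction, rises by $R\beta$ before it returns to the height of the bar. Let $\mathcal D$ be the number of deep bars.

\begin{lemma}\label{lem:count}
In every configuration $\mathcal D\leq N/R$. Moreover, a given point belongs to the rays of at most $2(R+1)$ points that escape to level $R$.
\end{lemma}

\begin{proof}
Parametrize a loop periodically by its length $s\in\R$, and let $\mathsf h(s)$ be the height. If the loop passes through the upper junction of a deep bar at $s_0$, let $s_1>s_0$ be the first parameter with $\mathsf h(s_1)=\mathsf h(s_0)+R\beta$. Then $s_1-s_0\geq R\beta$, and
\[
\mathsf h(s_0)<\mathsf h(s)<\mathsf h(s_0)+R\beta\qquad\text{for }s_0<s<s_1 .
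\]
No $s\in(s_0,s_1)$ can be the upper junction of a deep bar: going backwards from $s$, the loop returns to the height $\mathsf h(s)$ without having risen by $R\beta$. Hence the intervals $[s_0,s_1)$ are pairwise disjoint. As the loops have total length $\beta N$, we get $R\beta\,\mathcal D\leq\beta N$.

For the second claim, suppose that we know the entry $i_k$ of a ray, its direction $\varepsilon_k$, and the value $S_k\in\{1,\dots,R+1\}$. For $1\leq l\leq k$ we have $\varepsilon_l+\dots+\varepsilon_k=S_k-S_{l-1}<S_k$. Thus $i_0$ is the first point, going backwards from $i_k$, at which the sum of the directions equals $S_k$. There are at most $2(R+1)$ choices of $(\varepsilon_k,S_k)$.
\end{proof}

\subsection{Insertion of a bar}

Fix $r,\delta>0$. Since $\Wb\not\equiv0$, there are $b\in\X$, $w_0>0$ and $0<\epsilon<1/4$ such that $\Wb(x)\geq w_0$ for all $x\in\X$ with $|x-b|\leq3\epsilon$. Choose a finite set $Y\subset\X$ such that for each $z\in\X$ with $|z|\leq r$ there is a $y\in Y$ with $|z+y-b|\leq\epsilon$. Put
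\[
r_1=r+R_0+\max_{y\in Y}|y|+4d .
\]

Let $I=[\beta-\tau,\beta]$ with $0<\tau\leq\beta/2$. We call a cell $x$ \emph{quiet} if the following two conditions hold.
\begin{enumerate}[label=(Q\arabic*)]
\item Every line that ends in a cell within distance $r_1$ of $x$ carries no link during $I$, and its path stays within distance $\epsilon$ of its endpoint during $I$.
\item $\int_I\sum_{|x'-x|\leq r_1}n_{x'}(t)\,\dd t\leq1$.
\end{enumerate}
On the lattice, the paths in (Q1) are constant during $I$. By Lemma~\ref{lem:apriori}~i)--iii), translation invariance and Markov's inequality, we can fix $\tau$, independently of $L$, $h$ and $R$, such that $P_h(x\text{ is not quiet})\leq\delta$.

Let $F$ be the number of quiet cells $x$ for which $\mathcal E_x(r,R)$ occurs. Then
\begin{equation}\label{eq:F}
0\leq F\leq L^d,\qquad P_h(\mathcal E_0(r,R))\leq\delta+L^{-d}E_hF .
\end{equation}
In a nonzero field, joining two long loops can reduce the weight \eqref{eq:marginal} by a very large factor. We therefore insert bars in the measure
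\[
\widetilde P(\dd\omega)=\frac{e^{\lambda F(\omega)}}{E_0e^{\lambda F}}\,P_0(\dd\omega),\qquad\lambda=\frac1R ,
\]
and compare $\widetilde P$ with $P_h$ afterwards.

\begin{lemma}\label{lem:insertion}
There is $C>0$ such that $\widetilde EF\leq C\,\widetilde E\mathcal D$ for all $R\in\mathbb N$ and all large $L$.
\end{lemma}

\begin{proof}
For each $\omega$ and each cell $x$ counted in $F(\omega)$, choose measurably an $R$-pair $(i,j)$ as in the definition of $\mathcal E_x(r,R)$, and a vector $y\in Y$ with
\[
|X_i(\beta)+y-X_j(\beta)-b|\leq\epsilon .
\]
We call $(i,j,y)$ a \emph{chosen triple}. There are exactly $F(\omega)$ chosen triples.

Divide $I$ into three consecutive intervals $I_1,I_2,I_3$ of equal length. Given a chosen triple, we replace $X_i$ by $X_i+g$, where $g=y$ on $I_2$, and $g=0$ up to time $\beta-\tau$ and at time $\beta$. In the continuum, $g$ is linear on $I_1$ and on $I_3$. On the lattice, $g$ follows a fixed shortest path from $0$ to $y$ with arbitrary jump times in $I_1$, and retraces it with arbitrary jump times in $I_3$. We then add a bar between the lines $i$ and $j$ at a time $t\in I_2$. Let $\omega'$ be the new configuration.

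By (Q1), the new bar lies on the pieces immediately below the points $i$ and $j$. An arc between two successive points is therefore affected only if it reaches $i$ or $j$ from below, or leaves one of them downwards. We make three observations.

\emph{The new bar is deep.} The points $i$ and $j$ occur only once in their two rays, namely as starting points that are left upwards. So these rays are unchanged. From the upper junction of the new bar, the loop runs straight up to $i$ in one direction and to $j$ in the other, and then follows the rays.

\emph{We have $F(\omega')\geq F(\omega)-CR$.} A cell $x'$ counted in $F(\omega)$ is still counted in $F(\omega')$, unless $|x'-x|\leq2r_1$ or one of the rays of its chosen pair contains $i$ or $j$. By Lemma~\ref{lem:count}, at most $4(R+1)$ escaping points have a ray that contains $i$ or $j$. Each of them belongs to the chosen pairs of at most $Cr_1^d$ cells.

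\emph{The weight decreases by at most a constant factor.} The new bar has weight at least $w_0$, by (Q1) and the choice of $y$. The weights of the other links are unchanged, because line $i$ has no other link during $I$. By (Q2) and $V\geq0$, the integral in \eqref{eq:weight} increases by at most $\|V\|_\infty$. The number of loops changes by at most one.

By \eqref{eq:marginal}, the density $\widetilde w$ of $\widetilde P$ with respect to $\nu$ is proportional to $e^{\lambda F}\,w\,q^{\#\text{loops}}$. The last two observations and $\lambda=1/R$ give
\begin{equation}\label{eq:ratio}
\widetilde w(\omega')\geq c\,\widetilde w(\omega).
\end{equation}

It remains to control the change of the reference measure. Fix $N$, $\theta$ and $(i,j,y)$. From $\omega'$ and the time $t$ of the new bar we can recover $\omega$, by removing the bar and the detour $g$. On the lattice we also recover the added jump times, and the change of variables preserves the measure. With $k=|y|_1$, the added jump times and $t$ range over a set of volume $(\tau/3)^{2k+1}/(k!)^2\geq c$.

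In the continuum, $t$ ranges over an interval of length $\tau/3$, and we use the Cameron--Martin formula. For $\Psi\geq0$ and every bridge measure $\mathcal W$ it reads
\[
\int\Psi(X)\,\dd\mathcal W=\int\Psi(X+g)\exp\Big(-\frac12\int\dot g\cdot\dd X-\frac14\int|\dot g|^2\,\dd t\Big)\,\dd\mathcal W .
\]
For a path that satisfies (Q1), the exponential is at least $\exp\big(-(3\epsilon|y|+\tfrac32|y|^2)/\tau\big)\geq c$.

In both cases, \eqref{eq:ratio} and the first observation yield
\[
\widetilde E\big[\#\{\text{deep bars between the lines $i$ and $j$}\}\big]\geq c\,\widetilde P\big((i,j,y)\text{ is a chosen triple}\big).
\]
Summing over $i\neq j$ and $y\in Y$ gives $2|Y|\,\widetilde E\mathcal D\geq c\,\widetilde EF$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rare}}

By Jensen's inequality, $0\leq\lambda F\leq L^d$ and Lemma~\ref{lem:apriori}~i),
\[
\widetilde EN\leq\ln\widetilde Ee^N\leq L^d+\ln E_0e^N\leq CL^d .
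\]
Lemmas~\ref{lem:count} and~\ref{lem:insertion} thus give
\begin{equation}\label{eq:tildeF}
\widetilde EF\leq CL^d/R .
\end{equation}

Next we compare $P_h$ with $P_0$. We have $q-2+2\cosh s\leq qe^{|s|}$, $\sum_\gamma|\wind(\gamma)|\leq N$ and $Z_{L,h}\geq Z_{L,0}$. By \eqref{eq:marginal}, this implies $\dd P_h/\dd P_0\leq e^{\beta|h|N}$ on uncoloured configurations. Therefore
\[
\lambda E_hF-\beta|h|E_hN\leq\ln E_he^{\lambda F-\beta|h|N}\leq\ln E_0e^{\lambda F}\leq\lambda\,\widetilde EF .
\]
The first inequality is Jensen's, and the last one follows from the convexity of $s\mapsto\ln E_0e^{sF}$. With \eqref{eq:tildeF}, $\lambda=1/R$ and $E_hN\leq CL^d$ we conclude that
\[
E_hF\leq CL^d\big(R^{-1}+R|h|\big).
\]
Together with \eqref{eq:F}, this proves the proposition. \qed

\appendix

\section{A priori bounds}\label{app:bounds}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Fix $N$, $\theta$ and the paths in \eqref{eq:Z}, and sum over links and colourings. The result is $e^{\beta\mu N}$ times the trace over $(\mathbb C^q)^{\otimes N}$ of a permutation multiplied by the time-ordered exponential of $-\int_0^\beta(\sum_{i<j}\mathcal V_{ij}-hM)\,\dd t$. By \eqref{eq:stab} and $\sum_xn_x(t)^2\geq N^2/L^d$, it is at most
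\[
e^{CN}\exp\Big(-c_0\int_0^\beta\sum_xn_x(t)^2\,\dd t\Big)
\leq\exp\Big(C'L^d-2N-\frac{c_0}2\int_0^\beta\sum_xn_x(t)^2\,\dd t\Big).
\]

Call a function $\phi\geq0$ of a path \emph{admissible} if it depends only on the increments during one of the intervals $[0,\beta/2]$ and $[\beta/2,\beta]$, and if $e^\phi$ has expectation at most $2$ for the free motion. The kernel $k(x,y)=\int e^\phi\,\dd\mathcal W_{x,y}$ is translation invariant and satisfies $\int k(x,y)\,\dd y\leq2$. It is the convolution of the heat kernel at time $\beta/2$ with a measure of mass at most $2$, so $k\leq C$. Its iterates therefore obey $k^{(n)}(x,x)\leq C2^n$. Decomposing $\theta$ into cycles, we find
\begin{equation}\label{eq:expmoment}
\begin{split}
Z_{L,h}\,E_h\exp\Big(N+{}&\frac{c_0}2\int_0^\beta\sum_xn_x(t)^2\,\dd t+\sum_i\phi(X_i)\Big)\\
&\leq\exp\Big(C'L^d+\sum_{n\geq1}\frac{e^{-n}}n\int_\Lambda k^{(n)}(x,x)\,\dd x\Big)\leq e^{CL^d},
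\end{split}
\end{equation}
uniformly in admissible $\phi$. The term $N=0$ shows that $Z_{L,h}\geq1$.

By the cyclicity of the trace and translation invariance, $E_hn_x(t)^2=\langle n_0^2\rangle_{L,h}$ for all $x$ and $t$. Hence i) follows from \eqref{eq:expmoment} with $\phi=0$ and Jensen's inequality. In the same way,
\begin{equation}\label{eq:phi}
E_h\sum_i\phi(X_i)\leq CL^d\qquad\text{for every admissible }\phi .
\end{equation}

Having a link at time $t$ corresponds to inserting the operator $\sum_{i<j}(\Wb Q_{ij}+\Wc T_{ij})$ at that time. By cyclicity, the intensity of links in time equals the expectation of this operator, which is at most $C\sum_x\langle n_x^2\rangle_{L,h}\leq CL^d$. This proves ii).

For iii), let $\phi$ be $A$ times the indicator function of the event in question. For every $A>0$ this function is admissible once $\tau$ is small enough. By \eqref{eq:phi}, the expected number of such lines is then at most $CL^d/A$.

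For iv), mark on each path the successive times at which it first reaches distance one from its position at the previous mark. We start this procedure at time $0$, and start it afresh at time $\beta/2$, which we also mark. For the free motion, the number of marks in each half has a finite exponential moment. Indeed, the waiting times are independent, identically distributed and positive. A small multiple of this number is thus admissible, and by \eqref{eq:phi} the expected total number of marks is at most $CL^d$.

The displacement along a piece that contains $k$ marks is at most $k+2$. There are $N+2\,\#\text{links}$ pieces. Each link is passed twice, with a displacement of at most $R_0$ each time. Since the arcs from $i$ to $\pi(i)$ do not overlap, the sum in iv) is bounded by
\[
\#\text{marks}+2N+(4+2R_0)\,\#\text{links}.
\]
Its expectation is at most $CL^d$ by i) and ii).
\end{proof}

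\begin{thebibliography}{99}

\bibitem{AN} M. Aizenman, B. Nachtergaele, \textit{Geometric aspects of quantum spin states}, Commun. Math. Phys. \textbf{164}, 17--63 (1994)

\bibitem{CSW} N. Chandgotia, S. Sheffield, C. Wolfram, \textit{Large deviations for the 3D dimer model}, arXiv:2304.08468 (2023)

\bibitem{EL} E. Eisenberg, E. H. Lieb, \textit{Polarization of interacting bosons with spin}, Phys. Rev. Lett. \textbf{89}, 220403 (2002)

\bibitem{Ginibre} J. Ginibre, \textit{Some applications of functional integration in statistical mechanics}, in: Statistical Mechanics and Quantum Field Theory (Les Houches 1970), Gordon and Breach (1971)

\bibitem{HS} T.-L. Ho, V. B. Shenoy, \textit{Binary mixtures of Bose condensates of alkali atoms}, Phys. Rev. Lett. \textbf{77}, 3276 (1996)

\bibitem{KT} H. Katsura, H. Tasaki, \textit{Ground states of the spin-1 Bose--Hubbard model}, Phys. Rev. Lett. \textbf{110}, 130405 (2013)

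\bibitem{Krengel} U. Krengel, \textit{Ergodic Theorems}, de Gruyter (1985)

\bibitem{OG} M. Ota, S. Giorgini, \textit{Thermodynamics of dilute Bose gases: Beyond mean-field theory for binary mixtures of Bose--Einstein condensate}, Phys. Rev. A \textbf{102}, 063303 (2020)

\bibitem{OGS} M. Ota, S. Giorgini, S. Stringari, \textit{Magnetic phase transition in a mixture of two interacting superfluid Bose gases at finite temperature}, Phys. Rev. Lett. \textbf{123}, 075301 (2019)

\bibitem{Ruelle} D. Ruelle, \textit{Statistical Mechanics. Rigorous Results}, World Scientific (1999)

\bibitem{Spada} G. Spada, L. Parisi, G. Pascual, N. G. Parker, T. P. Billam, S. Pilati, J. Boronat, S. Giorgini, \textit{Phase separation in binary Bose mixtures at finite temperature}, arXiv:2211.09574 (2022)

\bibitem{Toth} B. T\'oth, \textit{Improved lower bound on the thermodynamic pressure of the spin 1/2 Heisenberg ferromagnet}, Lett. Math. Phys. \textbf{28}, 75--84 (1993)

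\bibitem{Ueltschi} D. Ueltschi, \textit{Random loop representations for quantum spin systems}, J. Math. Phys. \textbf{54}, 083301 (2013)

\bibitem{VS} B. Van Schaeybroeck, \textit{Weakly interacting Bose mixtures at finite temperature}, Physica A \textbf{392}, 3806 (2013)

\bibitem{WZ} Z.-C. Wei, C. Zhao, \textit{Lieb's theorem for Bose Hubbard models}, arXiv:2506.10319 (2025)

\bibitem{YL} K. Yang, Y.-Q. Li, \textit{Rigorous proof of pseudospin ferromagnetism in two-component bosonic systems with component-independent interactions}, arXiv:cond-mat/0209529 (2002)

\end{thebibliography}

\end{document}
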